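\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\def\bbr{\mathbb{R}}
\def\bbz{\mathbb{Z}}

\begin{document}

\title{Morse homology and singular homology via stable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwarz's explicit isomorphism between Morse homology and singular homology. The manifold is filtered by the open unions of the stable manifolds of index at most $k$. Excision identifies the cellular complex of this filtration with the Morse complex, and a single counting lemma yields both the compatibility with continuation and the formula for the inverse. None of this involves gluing. The pseudo-cycle of glued unstable manifolds is recovered at the end from an elementary differential inequality.
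\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the theorem of Schwarz \cite{Sch99} which identifies Morse homology with singular homology by an explicit map. The theorem applies to any Morse--Smale pair with an exhausting function. No ordering of the critical values and no normal form of the metric is assumed. It says that the unstable manifolds of a Morse cycle can be glued to a pseudo-cycle, that this defines an isomorphism $\Phi$ onto integral singular homology, that $\Phi$ commutes with continuation, and that $\Phi^{-1}$ is given by intersection numbers with stable manifolds. The precise statement is Theorem \ref{main}.

The link between gradient flows and homology goes back to Thom \cite{Tho49}, Smale \cite{Sma60} and Milnor \cite{Mil65}. The proof in \cite{Sch99} rests on the analytic gluing theory of \cite{Sch93}, on parametrized versions of it, and on several cobordisms of pseudo-cycles. Bijectivity is deduced there from the Eilenberg--Steenrod axioms. Other proofs use the Conley index \cite{Sal90}, compactified moduli spaces with corners \cite{Hut08}, or a CW structure formed by the unstable manifolds \cite{AZ08}.

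The closest proof to ours, and the simplest we know of, is that of Abbondandolo and Majer \cite{AM05,AM06}. They build a cellular filtration from the forward orbits of suitable small neighborhoods of the critical points. One has to choose these neighborhoods, deform the resulting pairs onto unstable discs, and remove the dependence on the choices. If there are infinitely many critical points of one index, one works on sublevel sets and takes a direct limit \cite{AS10}. Functoriality can be treated with filtrations of this kind too \cite{AS10,Paj03}.

Our approach is to use instead the canonical sets
$$U_k=\bigcup_{\mu(x)\le k}W^s(x).$$
They are open, and $U_{k-1}$ is obtained from $U_k$ by deleting a closed submanifold of codimension $k$ with contractible components. So $H_*(U_k,U_{k-1})$ is computed by excision, with no choices, deformations or limits. Moreover, the coordinates of a relative class are its intersection numbers with the stable manifolds. The boundary operator, the continuation map and $\Phi^{-1}$ are all defined by such numbers, and one observation therefore identifies all three.

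Several ingredients are borrowed. Applying the Thom isomorphism to a stratification by stable manifolds is an idea of Atiyah and Bott \cite[\S1]{AB83}. The $U_k$ are complementary to the closed filtration by unstable manifolds of the reversed flow, for which see \cite{Sma60,BL26}. Pushing a cycle down the flow before applying a map occurs in \cite{Paj03}. Our description of the class of a pseudo-cycle is Zinger's \cite{Zin08}.

Section \ref{morse} constructs the isomorphism and proves the counting lemma. Section \ref{pseudo} defines the class of a pseudo-cycle. In Section \ref{explicit} we show that the isomorphism has the stated properties and is the one of \cite{Sch99}. The only estimate in the paper is in \S\ref{glue}. It serves to make the glued space a smooth pseudo-cycle, and the rest of the proof is independent of it.

\section{Morse homology}\label{morse}

\subsection{Definition}
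Let $M$ be a smooth $n$-manifold without boundary, not necessarily compact or orientable. We write $H_*$ for singular homology over $\bbz$. Let $f$ be a Morse function which is exhausting, that is, proper and bounded below, and let $g$ be a Riemannian metric. The flow $\phi_t$ of $-\nabla_gf$ exists for all $t\ge0$. We denote the Morse index by $\mu$.

We take the following standard facts about gradient flows as known; see \cite{AM06,Sch93}. Every forward orbit, and every backward orbit contained in a compact set, converges to a critical point. The unstable and stable manifolds $W^u(x)$ and $W^s(x)$ are contractible embedded submanifolds, of dimension $\mu(x)$ and of codimension $\mu(x)$ respectively, and they meet transversely at $x$. The pair $(f,g)$ is called \emph{Morse--Smale} if all unstable manifolds are transverse to all stable manifolds. Every manifold carries such a pair, and we fix one. The index then drops strictly along each nonconstant connecting orbit.

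Orient each $W^u(x)$. This co-orients $W^s(x)$, so that an oriented $\mu(x)$-manifold $\chi\colon V\to M$ which meets $W^s(x)$ transversely in finitely many points has an intersection number $\chi\cdot W^s(x)$. For small $\delta>0$ the set $D_x=W^u(x)\cap\{f\ge f(x)-\delta\}$ is a disc. Its oriented boundary $S_x$ meets each nonconstant orbit in $W^u(x)$ once, transversely. Thus $S_x$ is transverse to all stable manifolds.

The group $C_k$ is free abelian on the critical points of index $k$. The boundary operator counts flow lines with signs:\footnote{The other usual conventions change $\partial$ by a sign depending only on the degree. All proofs below also work over $\bbz_2$ with orientations ignored.}
$$\partial x=\sum_{\mu(y)=\mu(x)-1}\bigl(S_x\cdot W^s(y)\bigr)\,y .$$
That the count is finite and that $\partial^2=0$ will come out of the proof. We write $H_*(f,g)$ for the homology and $\{a\}$ for the class of a cycle $a$.

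Let $(f_s,g_s)$ be a homotopy which equals a Morse--Smale pair $(f^0,g^0)$ for $s\le-R$ and a Morse--Smale pair $(f^1,g^1)$ for $s\ge R$. The \emph{continuation map} $\Phi_{10}$ counts with signs the solutions of $\dot\gamma=-\nabla_{g_s}f_s(\gamma)$ that join critical points $x_0$ and $x_1$ of equal index. As usual, solutions must not escape to infinity in finite forward time.\footnote{This is automatic for compact $M$. In general it holds for $f_s=(1-\beta(s))f^0+\beta(s)f^1$ with $\beta$ nondecreasing. Indeed, we may assume $f^0,f^1\ge0$. Along a solution, $f_s$ does not increase while $\beta=0$, and afterwards $\frac{d}{ds}f_s\le(\beta'/\beta)f_s$.} Let $\psi\colon M\to M$ be the evolution map from time $-R$ to time $R$. It is homotopic to the identity, and $\gamma\mapsto\gamma(-R)$ identifies the solutions from $x_0$ to $x_1$ with $W^u(x_0)\cap\psi^{-1}(W^s(x_1))$. The homotopy is required to be regular, which means that all these intersections are transverse. Hence
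\begin{equation}\label{cont}
\Phi_{10}x_0=\sum_{\mu(x_1)=\mu(x_0)}\bigl(\psi|_{W^u(x_0)}\cdot W^s(x_1)\bigr)\,x_1 .
\end{equation}

\subsection{Isomorphism via stable manifolds}
Put
$$U_k=\bigcup_{\mu(x)\le k}W^s(x),\qquad X_k=\bigcup_{\mu(x)\le k}W^u(x).$$
Then $U_{-1}=\emptyset$, $U_n=M$, $X_k\subset U_k$ and $S_x\subset U_{\mu(x)-1}$. We need only the following weak form of the usual compactness theorem for trajectories.

\begin{lemma}\label{limit}
Suppose that $p_i\to p\in W^s(x)$, $t_i\to\infty$ and $\phi_{t_i}(p_i)\to q$. Then $q\in W^u(x)\cup X_{\mu(x)-1}$.
\end{lemma}

\begin{proof}
We use induction on $\mu(x)$, and may assume $q\ne x$. Take a compact ball $B$ around $x$ containing neither $q$ nor another critical point. Let $s_i\to\infty$ so slowly that $s_i\le t_i$ and $\phi_{s_i}(p_i)\to x$. Let $r_i\in(s_i,t_i)$ be the first time after $s_i$ at which the orbit of $p_i$ reaches $\partial B$. Along a subsequence, $\phi_{r_i}(p_i)\to p'\in\partial B$.

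Since $x$ is a rest point, $r_i-s_i\to\infty$. So the backward orbit of $p'$ stays in $B$, and $p'\in W^u(x)\setminus\{x\}$. Consequently $p'\in W^s(x')$ with $\mu(x')<\mu(x)$. If $t_i-r_i$ has a bounded subsequence, then $q$ is on the orbit of $p'$ and lies in $W^u(x)$. Otherwise apply the induction hypothesis to the points $\phi_{r_i}(p_i)$ and the times $t_i-r_i$.
\end{proof}

\begin{corollary}\label{open}
\begin{itemize}
\item[(a)] Each $U_k$ is open, and each $W^s(x)$ with $\mu(x)=k$ is relatively open in $U_k\setminus U_{k-1}$.
\item[(b)] If $K\subset U_k$ is compact and $N\supset X_k$ is open, then $\phi_t(K)\subset N$ for all large $t$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) It suffices to show that $W^s(x)\cup U_{\mu(x)-1}$ is a neighborhood of each $p\in W^s(x)$. Suppose that $p_i\to p$ from outside this set. A sublevel set of $f$ contains finitely many critical points, so we may assume that all $p_i$ lie in one $W^s(q)$. Choose $t_i\to\infty$ with $\phi_{t_i}(p_i)\to q$. Lemma \ref{limit} gives $q=x$ or $\mu(q)<\mu(x)$, a contradiction.

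(b) Otherwise, as sublevel sets are compact, there are $p_i\to p\in K$ and $t_i\to\infty$ with $\phi_{t_i}(p_i)\to q\notin N$. But $q\in X_k$ by Lemma \ref{limit}.
\end{proof}

By (a), $U_k\setminus U_{k-1}$ is a submanifold of $U_k$, closed as a subset, whose components are the $W^s(x)$ with $\mu(x)=k$. They are contractible and co-oriented. So there is a tubular neighborhood of the form $\coprod W^s(x)\times\bbr^k$, and excision gives
\begin{equation}\label{thom}
H_j(U_k,U_{k-1})\cong\bigoplus_{\mu(x)=k}H_j(\bbr^k,\bbr^k\setminus0)=
\begin{cases}C_k,&j=k,\\ 0,&j\ne k.\end{cases}
\end{equation}
A small oriented $k$-disc which crosses $W^s(x)$ once, transversely, corresponds to $\pm x$ according to the sign of the crossing. In particular $D_x$ corresponds to $x$.

Let $V$ be an oriented $k$-manifold without boundary, $\chi\colon V\to M$ a smooth map, and $N\subset M$ an open set such that $K=\chi^{-1}(M\setminus N)$ is compact. The orientation defines a class in $H_k(V,V\setminus K)$ \cite[Lemma 3.27]{Hat02}, whose image we denote by
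$$[\chi]_N\in H_k(M,N).$$
This class is compatible with enlarging $N$, and it is unchanged if $V$ is replaced by an open neighborhood of $K$.

Call $\chi$ \emph{admissible} if it is transverse to all stable manifolds and $K=\chi^{-1}(M\setminus U_{k-1})$ is compact. Then $\chi(V)\subset U_k$ for dimensional reasons, and $K$ is discrete, hence finite. The orientation class in $H_k(V,V\setminus K)$ is a sum of small discs around the points of $K$. Its image in $H_k(U_k,U_{k-1})=C_k$ is therefore
\begin{equation}\label{count}
I(\chi)=\sum_{\mu(x)=k}\bigl(\chi\cdot W^s(x)\bigr)\,x .
\end{equation}

\begin{theorem}\label{iso}
We have $\partial^2=0$ and $H_j(U_k)=0$ for $j>k$. Every Morse cycle $a\in C_k=H_k(U_k,U_{k-1})$ has a unique lift to $H_k(U_k)$. Sending $\{a\}$ to the image of this lift in $H_k(M)$ defines an isomorphism
$$\Phi=\Phi_{f,g}\colon H_k(f,g)\to H_k(M).$$
\end{theorem}

\begin{proof}
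Consider the maps $\pi_k\colon H_k(U_k)\to C_k$ and $\partial_*\colon C_k\to H_{k-1}(U_{k-1})$ in the exact sequence of $(U_k,U_{k-1})$. The sphere $S_x$ is admissible, so by \eqref{count}
$$\pi_{k-1}\partial_*x=\pi_{k-1}[S_x]=I(S_x)=\partial x .$$
Thus $\partial=\pi_{k-1}\partial_*$, and $\partial^2=0$.

The rest is the usual argument for cellular homology. By \eqref{thom} and induction, $H_j(U_k)=0$ for $j>k$ and $H_j(M,U_k)=0$ for $j\le k$. So every $\pi_k$ is injective, and $\ker\partial=\ker\partial_*=\im\pi_k$. The map $H_k(U_k)\to H_k(U_{k+1})\cong H_k(M)$ is onto with kernel $\partial_*C_{k+1}$, and $\pi_k$ maps this kernel onto $\partial C_{k+1}$.
\end{proof}

Since $H_k(U_{k-1})=0$, a class in $H_k(M)$ is determined by its image in $H_k(M,U_{k-1})$. This gives the counting lemma.

\begin{lemma}\label{key}
Let $\chi$ be admissible of dimension $k$, and suppose that $[\chi]_{U_{k-1}}$ is the image of $\alpha\in H_k(M)$. Then $I(\chi)$ is a Morse cycle and $\Phi\{I(\chi)\}=\alpha$.
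\end{lemma}

\begin{proof}
By \eqref{count}, $I(\chi)$ and $\alpha$ have the same image in $H_k(M,U_{k-1})$. The connecting homomorphism to $H_{k-1}(U_{k-1})$ kills the image of $\alpha$. Hence $\partial_*I(\chi)=0$, and $I(\chi)$ is a cycle. Now $\Phi\{I(\chi)\}$ and $\alpha$ agree in $H_k(M,U_{k-1})$, so they are equal.
\end{proof}

\section{Pseudo-cycle homology}\label{pseudo}

Let $\chi\colon V\to M$ be a smooth map with relatively compact image, where $V$ is an oriented $k$-manifold without boundary. Its \emph{limit set} $\chi(V^\infty)$ is the compact set of all limits of sequences $\chi(v_i)$, where $v_i$ leaves every compact subset of $V$. The class $[\chi]_N$ is defined for every open $N\supset\chi(V^\infty)$. We call $\chi$ a \emph{pseudo-cycle} if $\chi(V^\infty)$ lies in the image of a smooth map $\rho\colon Y\to M$ with $\dim Y\le k-2$.

\begin{lemma}\label{generic}
Let $A\subset M$ be compact and $\rho\colon Y\to M$ smooth. There is an arbitrarily small isotopy from $\id$ to a diffeomorphism $\theta$ such that $\theta\circ\rho$ is transverse to all stable manifolds near $\rho^{-1}(A)$. Finitely many maps $\rho$ can be treated at once.
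\end{lemma}

\begin{proof}
Choose compactly supported vector fields $\xi_1,\dots,\xi_m$ which span $TM$ near $A$. Let $\theta_b$ be the time-one map of $\sum b_i\xi_i$. The map $(b,y)\mapsto\theta_b(\rho(y))$ is a submersion for $b$ small and $\rho(y)$ near $A$. There are countably many stable manifolds, so by parametric transversality almost every small $b$ will do.
\end{proof}

\begin{theorem}\label{class}
For each pseudo-cycle $\chi\colon V^k\to M$ there is a unique class $\alpha_\chi\in H_k(M)$ whose image in $H_k(M,N)$ is $[\chi]_N$ for every open $N\supset\chi(V^\infty)$.
\end{theorem}

\begin{proof}
Let $A=\chi(V^\infty)\subset\rho(Y)$, and let $N\supset A$ be open. Choose a Morse--Smale pair on the manifold $N$, and apply Lemma \ref{generic} in $N$. For dimensional reasons $\theta(A)$ lies in the set $U_{k-2}$ of this pair. By Theorem \ref{iso}, the neighborhood $N'=\theta^{-1}(U_{k-2})\subset N$ of $A$ has $H_k(N')=H_{k-1}(N')=0$. So $H_k(M)\to H_k(M,N')$ is bijective, and $[\chi]_{N'}$ has a unique preimage.

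Thus neighborhoods with this vanishing property form a basis at $A$. Any two contain a third, so they all give the same class.
\end{proof}

The class defined in \cite[\S3]{Sch99} restricts, away from the limit set, to the image of the fundamental class of $V$. It therefore has the property in Theorem \ref{class} and equals $\alpha_\chi$.

\section{The explicit isomorphism}\label{explicit}

Let $a=\sum a_xx\in C_k$ be a Morse cycle. Let $W(a)$ be the disjoint union over $x$ of $|a_x|$ copies of $W^u(x)$, with orientations multiplied by the sign of $a_x$. Let $e_a\colon W(a)\to M$ be the natural map.

Because $\partial a=0$, the flow lines in $W(a)$ which end at points of index $k-1$ can be arranged in pairs with the same end point $y$ and opposite signs. Fix any such pairing. As in \cite{Sch99}, form $Z(a)$ by adding to $W(a)$ one copy of $W^u(y)$ for each pair, and let $E\colon Z(a)\to M$ be the natural map. We call the added copies \emph{seams}.

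\begin{theorem}\label{main}
For every Morse--Smale pair, the isomorphism $\Phi\colon H_*(f,g)\to H_*(M)$ has the following properties.
\begin{itemize}
\item[(a)] $\Phi\{a\}$ is the unique class whose image in $H_k(M,N)$ is $[e_a]_N$ for every open $N\supset X_{k-1}$.
\item[(b)] For every continuation map, $\Phi_{f^1,g^1}\circ\Phi_{10}=\Phi_{f^0,g^0}$.
\item[(c)] Let $\chi\colon V^k\to M$ be a pseudo-cycle which is transverse to the stable manifolds and whose limit set misses those of index at least $k$. Then $I(\chi)=\sum_{\mu(x)=k}(\chi\cdot W^s(x))\,x$ is a Morse cycle, and $\Phi^{-1}(\alpha_\chi)=\{I(\chi)\}$. Every pseudo-cycle satisfies the hypothesis after an arbitrarily small isotopy.
\item[(d)] $Z(a)$ is an oriented smooth $k$-manifold containing $W(a)$ as an open subset, with each seam attached as the limit of the trajectories that break along its two flow lines. The map $E$ is a pseudo-cycle, and $\alpha_E=\Phi\{a\}$.
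\end{itemize}
\end{theorem}

\subsection{Singular cycles from Morse cycles}

\begin{proof}[Proof of (a)]
Regard each $D_x$ as a singular chain. Since $\partial_*a=0$, there is a chain $c$ in $U_{k-1}$ such that
$$z=\sum a_xD_x+c$$
is a cycle. By definition $z$ represents $\Phi\{a\}$. By Corollary \ref{open}(b) there is a $T$ such that, for all $t\ge T$, the map $\phi_t$ sends $c$ and the spheres $S_x$ with $a_x\neq0$ into $N$. Then $W^u(x)\setminus N$ is a compact subset of the interior of $\phi_T(D_x)$. So the cycle $\phi_Tz$, which is homologous to $z$, represents $[e_a]_N$ modulo $N$. For uniqueness take $N=U_{k-1}$.
\end{proof}

\begin{proof}[Proof of (b)]
More generally, let $(f',g')$ be a Morse--Smale pair on a manifold $M'$, with filtration $U'_k$. Let $\psi\colon M\to M'$ be a smooth map whose restriction to each unstable manifold is transverse to the stable manifolds of $(f',g')$.

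For dimensional reasons, the open set $N=\psi^{-1}(U'_{k-1})$ contains $X_{k-1}$. By (a), the map $\psi\circ e_a$ is admissible, and $[\psi\circ e_a]_{U'_{k-1}}=\psi_*[e_a]_N$ is the image of $\psi_*\Phi_{f,g}\{a\}$. Lemma \ref{key} shows that $I(\psi\circ e_a)$ is a cycle and that
\begin{equation}\label{natural}
\Phi_{f',g'}\{I(\psi\circ e_a)\}=\psi_*\Phi_{f,g}\{a\}.
\end{equation}
If $\psi$ is the evolution map of a regular homotopy, then $\psi_*=\id$, and $I(\psi\circ e_a)=\Phi_{10}a$ by \eqref{cont}.
\end{proof}

It follows that $\Phi_{10}$ is well defined on homology and independent of the homotopy, and that $\Phi_{21}\Phi_{10}=\Phi_{20}$ and $\Phi_{00}=\id$. The group $H^{\mathrm{Morse}}_*(M)$ is obtained by identifying all the $H_*(f,g)$ through continuation. So we have an isomorphism
$$\Phi\colon H^{\mathrm{Morse}}_*(M)\to H_*(M),$$
which by \eqref{natural} is natural for smooth maps.

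\subsubsection{Comparison with the classical isomorphism}
If $f$ is self-indexing, then $\{f\le k\}\subset U_k$. These inclusions form a map of cellular filtrations which takes the class of each unstable disc to the corresponding generator. Hence $\Phi$ is also the isomorphism of \cite{Mil65}.

\subsection{The inverse homomorphism}

\begin{proof}[Proof of (c)]
By hypothesis, $U_{k-1}$ is a neighborhood of $\chi(V^\infty)$. So $\chi$ is admissible, and $[\chi]_{U_{k-1}}$ is the image of $\alpha_\chi$. Now apply Lemma \ref{key}.

For an arbitrary pseudo-cycle, apply Lemma \ref{generic} with $A=\overline{\chi(V)}$ to $\chi$ and to the map $\rho$ covering its limit set. Then $\theta\circ\chi$ satisfies the hypothesis, and $\alpha_{\theta\circ\chi}=\theta_*\alpha_\chi=\alpha_\chi$.
\end{proof}

The generic metrics used in \cite[\S4.2]{Sch99} make $\chi$ and $\rho$ transverse to the stable manifolds. They thus satisfy the hypothesis of (c), and the map $\Psi$ defined there is $\Phi^{-1}$.

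\subsection{Gluing the unstable manifolds}\label{glue}
It remains to prove (d). We use a smooth form of Palis' inclination lemma \cite{Pal69}, proved by Hadamard's graph transform. Gluing by this method appears in \cite{AM05,Web06}. The collar coordinate $1/t$ is taken from \cite{Sch99}.

Let $S(a)\subset W(a)$ be the union of the copies of the spheres $S_x$. The paired flow lines correspond to the finitely many points $p\in S(a)$ which lie in some $W^s(y)$ with $\mu(y)=k-1$. Let $\sigma(p)$ be the sign of this intersection. Near each such $y$ fix coordinates $(u,w)$, orthonormal at $y$, in which $W^u(y)=\{w=0\}$ and $W^s(y)=\{u=0\}$, with $u$ positively oriented.

\begin{lemma}\label{graph}
Let $O_p$ be a sufficiently small open neighborhood of $p$ in $S(a)$. In a fixed neighborhood of $y$, and for all large $t$, the set $\phi_t(O_p)$ is a graph $w=h(u,t)$. The function $h$ is smooth, and it tends to zero exponentially with all its partial derivatives as $t\to\infty$, uniformly in $u$. The projection of the graph to the $u$-coordinate has orientation sign $\sigma(p)$.
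\end{lemma}

\begin{proof}
Write the flow as $\dot u=F(u,w)$, $\dot w=G(u,w)$, so that $F(0,w)=0$ and $G(u,0)=0$. We use Euclidean norms for all tensors, and $D$ denotes differentiation in $u$. Choose $\lambda,\delta>0$ such that for $|u|,|w|\le\delta$
$$\langle F_u\xi,\xi\rangle\ge\lambda|\xi|^2,\qquad
\langle G_w\eta,\eta\rangle\le-\lambda|\eta|^2,\qquad |G_u|\le\lambda .$$
In this box $|u|$ grows and $|w|$ decays at exponential rate at least $\lambda$.

At some time $t_0$ the orbit of $p$ is inside the box. By transversality, $\phi_{t_0}$ maps a neighborhood of $p$ in $S(a)$ onto a graph $w=h_0(u)$. Let $L=1+|Dh_0(0)|$. Since $F_w(0,w)=0$, we can choose $r\le\delta$ such that
$$|h_0|<\delta,\qquad |Dh_0|\le L,\qquad L|F_w|\le\lambda/2
\qquad\text{for } |u|\le r,\ |w|\le\delta .$$

Follow the orbits starting on this graph for as long as $|u|<r$. Along each of them, the transported tangent plane is the graph of a matrix $P$ with
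$$\dot P=G_u+G_wP-PF_u-PF_wP .$$
When $|P|=L$ this gives $\frac{d}{dt}|P|\le\lambda-2\lambda L+\lambda L/2<0$. So $|P|\le L$ throughout. Therefore $u(t_0)\mapsto u(t)$ is a local diffeomorphism from the set of surviving initial values to the ball $\{|u|<r\}$. As $|u|$ is nondecreasing, this map is proper and only $0$ is sent to $0$. It is thus a one-sheeted covering. The surviving points at time $t$ hence form the graph of a smooth function $h(\cdot,t)$, with $|Dh|\le L$, $|h|\le\delta e^{-\lambda(t-t_0)}$ and
\begin{equation}\label{pde}
\partial_th+Dh\cdot F(u,h)=G(u,h).
\end{equation}

Differentiate \eqref{pde} $j\ge1$ times in $u$. Along orbits, $P=D^jh$ satisfies
$$\dot P=G_wP-\sum_{i=1}^jP\circ_iF_u+Q+R .$$
Here $\circ_i$ denotes composition in the $i$-th argument, and $Q$ consists of at most $j+1$ terms of norm at most $|F_w||Dh||P|\le\frac\lambda2|P|$. Each term of $R$ is bounded by a constant times a nonempty product of factors from $|h|,|Dh|,\dots,|D^{j-1}h|$. For the term $(\partial_u^jG)(u,h)$ this holds because $G(u,0)=0$. Hence
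$$\tfrac{d}{dt}|P|\le-\tfrac{j+1}{2}\lambda|P|+|R|\le-\lambda|P|+|R|,$$
and induction on $j$ gives $|D^jh|=O(e^{-\lambda t/2})$. By \eqref{pde} the same bound follows for derivatives involving $t$.

For large $t$, all surviving orbits come from $O_p$, since they have $|u(t_0)|\le re^{-\lambda(t-t_0)}$. If $O_p$ is small, its other orbits leave the box only after a long time, hence close to the sphere $\{|u|=r,\ w=0\}$. On this sphere $f<f(y)$, so they never return to a small neighborhood of $y$. Finally, the sign is $\sigma(p)$ because the flow preserves the co-orientation of $W^s(y)$.
\end{proof}

\begin{proof}[Proof of (d)]
Choose the $O_p$ pairwise disjoint. For a pair $\{p,p'\}$ with end point $y$, let $\Gamma\subset M\times\bbr$ be the union of the three sets
$$\{(\phi_t(q),1/t): q\in O_p,\ t>0\},\qquad W^u(y)\times\{0\},$$
$$\{(\phi_t(q),-1/t): q\in O_{p'},\ t>0\}.$$
Denote the last coordinate by $\epsilon$. Near $(y,0)$, the set $\Gamma$ is the graph of the function of $(u,\epsilon)$ which equals $h_p(u,1/\epsilon)$ for $\epsilon>0$, zero for $\epsilon=0$, and $h_{p'}(u,-1/\epsilon)$ for $\epsilon<0$. By Lemma \ref{graph} this function is smooth. Near any other point of the seam the same holds in the chart transported by a suitable $\phi_T$, with $1/|\epsilon|$ replaced by $1/|\epsilon|-T$. So $\Gamma$ is a smooth $k$-manifold.

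The map $(\phi_t(q),\pm1/t)\mapsto\phi_t(q)$ identifies $\Gamma\cap\{\epsilon\ne0\}$ with an open subset of $W(a)$. The orientations of the two sides are $\sigma(p)\,dt\wedge du$ and $\sigma(p')\,dt\wedge du$. Since $\sigma(p')=-\sigma(p)$ and $t=\pm1/\epsilon$, both agree with $-\sigma(p)\,d\epsilon\wedge du$.

Attaching all the $\Gamma$ to $W(a)$ by these identifications gives $Z(a)$. It is Hausdorff, because the $\Gamma$ are disjoint open sets, and $t$ is locally bounded above on $W(a)$ but tends to infinity at the seams. Thus $Z(a)$ is an oriented smooth manifold. The map $E$ is smooth, being $e_a$ on $W(a)$ and the projection to $M$ on each $\Gamma$. Its image lies in a compact sublevel set.

Suppose that $z_i$ leaves every compact subset of $Z(a)$ and that $E(z_i)\to q$. Along a subsequence, $z_i=\phi_{t_i}(p_i)$ with $t_i\to\infty$ and $p_i\to p$, where the $p_i$ lie either in $S(a)$ or in the sphere $S_y$ of one seam. By Lemma \ref{limit}, $q\in X_{k-2}$ unless $p\in S(a)\cap W^s(y)$ and $q\in W^u(y)$ for some $y$ of index $k-1$. But in that case $p_i\in O_p$ for large $i$, and $z_i$ converges to $(q,0)$ in $\Gamma$, a contradiction. So the limit set of $E$ lies in $X_{k-2}$, and $E$ is a pseudo-cycle.

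The seams are mapped into $U_{k-1}$, whence $[E]_{U_{k-1}}=[e_a]_{U_{k-1}}$. By Theorem \ref{class} and (a), the classes $\alpha_E$ and $\Phi\{a\}$ have the same image in $H_k(M,U_{k-1})$. They are therefore equal.
\end{proof}

The last paragraph does not depend on the pairing or on the smooth structure along the seams. It applies equally to the pseudo-cycle constructed in \cite{Sch99}, so $\Phi$ is the map defined there. Since $\Phi$ is onto, it also follows that every integral homology class is represented by a pseudo-cycle.

\end{document}
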